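# Optimal rates for estimating positive semidefinite graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for estimating the edge probabilities of a latent position graph whose kernel is Hölder smooth and positive semidefinite. The rank of the kernel is unrestricted, the positions are unobserved and the graph may be sparse. Upper and lower bounds agree up to constants. For a dense graph on $n$ vertices, with $s$ the ratio of smoothness to latent dimension, the rate is $n^{-(2s+1)/(s+2)}$ if $s\le(\sqrt3-1)/2$, it is $n^{-4s(s+1)/(2s^2+4s+1)}$ between this value and $1/\sqrt2$, and it is $n^{-1}\log n$ from there on. For every $s<1$ this is polynomially faster than both the classical rate for Hölder graphons and the rate of spectral thresholding. We also treat kernels with $q$ negative eigenvalues, and find that the classical rate returns only when $q$ reaches a specific power of $n$. Finally, in the semidefinite case polynomials of low degree cannot improve on the exponent of spectral thresholding.

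*Keywords.* Graphon, latent position graph, metric entropy, optimal rates of convergence, positive semidefinite kernel

## 1 Introduction

The kernel of a latent position graph, also called its graphon, gives the probability of an edge as a function of unobserved features of the two vertices. Estimates of these probabilities are used to predict links and to denoise networks. In many models the kernel is an inner product of feature vectors and hence positive semidefinite. Examples are random dot product graphs (Athreya et al., 2018) and their versions of infinite rank (Tang, Sussman and Priebe, 2013). Generalised random dot product graphs allow some negative eigenvalues as well (Rubin-Delanchy et al., 2022).

Without a condition on the sign of the spectrum, estimation of smooth graphons is well understood. For $\alpha$-Hölder graphons on $[0,1]^2$ and dense graphs, Gao, Lu and Zhou (2015) found the minimax rate $n^{-2\alpha/(\alpha+1)}+n^{-1}\log n$. Sparse graphs are treated by Klopp, Tsybakov and Verzelen (2017) and Gao et al. (2016), with a correction of the logarithm by Xu (2018). The hypotheses behind the first term are arrays of bumps with unconstrained heights. They are typically far from semidefinite and give no lower bound for inner product models.

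A second line of work uses the spectrum. Chatterjee (2015) and Xu (2018) bound the risk of singular value thresholding in terms of the eigenvalues. Chen and Lei (2024) show that spectral methods are minimax optimal up to logarithms if only a polynomial decay of the eigenvalues is assumed. Semidefinite Hölder kernels have particularly fast decay (Reade, 1983; Kühn, 1987; Cobos and Kühn, 1990), which yields the upper bound $n^{-(2\alpha+1)/(2\alpha+2)}$. Smoothness has also been combined with a finite rank, for kernels on a known domain (Koltchinskii and Rangel, 2013; Koltchinskii, Lounici and Tsybakov, 2015). To our knowledge, the minimax rate for smooth semidefinite graphons has remained open.

Here we find this rate up to constants, for all smoothness indices, latent dimensions and sparsity levels. Neither of the two upper bounds above is sharp when $\alpha<1$. For example, if $\alpha=1/2$ they are $n^{-2/3}$ and $n^{-3/4}$, whereas the minimax rate is $n^{-6/7}$. The reason is that positivity and smoothness together restrict the nuclear norm of the interaction between any two resolution levels. The least favourable kernels couple a coarse level with a fine one. Our bounds also track the number of negative eigenvalues, and thereby connect the semidefinite case with the classical one.

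Section 2 describes the model and the estimator. The upper and lower bounds are stated in Section 3. Section 4 deals with polynomial-time estimators, observed positions and link functions, and Section 5 lists what remains open. The main theorems are proved in Section 6, and the computational bounds in the appendix.

We write $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ for the Frobenius, operator and nuclear norms, and $|M|=(M^2)^{1/2}$ for symmetric $M$. Constants $c,C>0$ may change between occurrences. Unless stated otherwise they depend only on the parameters $\alpha,d,L$ introduced below, as do the constants implicit in $\asymp$.

## 2 The model, smoothness classes and least squares estimators

Vertex $i$ has an unobserved position $\xi_i\in[0,1]^d$. Given the positions, we observe independent variables
$$
A_{ij}=A_{ji}\sim\operatorname{Bernoulli}(\rho\,\Theta_{ij}),\qquad \Theta_{ij}=f(\xi_i,\xi_j),\qquad 1\le i<j\le n, \tag{1}
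$$
and we put $A_{ii}=0$. The kernel $f$ is symmetric with values in $[0,1]$, and the sparsity parameter $\rho\in[1/n,1]$ is known. Set
$$
m=n\rho,\qquad N=n^2\rho .
$$
These measure the number of edges per vertex and in total. The loss is
$$
\mathcal L(\hat\Theta,\Theta)=\binom n2^{-1}\sum_{i<j}(\hat\Theta_{ij}-\Theta_{ij})^2 .
$$

For $\alpha>0$ let $\ell$ be the largest integer strictly below $\alpha$. For functions on $[0,1]^{2d}$ define
$$
\|f\|_\alpha=\max_{|\nu|\le\ell}\sup_u|\partial^\nu f(u)|+\max_{|\nu|=\ell}\sup_{u\ne v}\frac{|\partial^\nu f(u)-\partial^\nu f(v)|}{\|u-v\|_\infty^{\alpha-\ell}} .
$$
Let $\mathcal F_q=\mathcal F_q(\alpha,d,L)$ consist of the symmetric $[0,1]$-valued kernels with $\|f\|_\alpha\le L$ such that every finite matrix $(f(x_i,x_j))_{i,j}$ has at most $q$ negative eigenvalues. Thus $\mathcal F_0$ is the class of positive semidefinite Hölder graphons. The rates depend on $\alpha$ and $d$ through
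$$
s=\alpha/d .
$$

**Example 1** (Dot product graphs). A kernel $\langle\Phi(x),\Phi(y)\rangle$, with $\Phi$ taking values in any Hilbert space, is positive semidefinite. Subtracting $\langle\Psi(x),\Psi(y)\rangle$ with $\Psi(x)\in\mathbb R^q$ creates at most $q$ negative eigenvalues.

**Example 2** (Distance models). Let $T$ be a Lipschitz map from $[0,1]^d$ into a Euclidean space, and let $\alpha\le1$. Then $\exp(-\|T(x)-T(y)\|^\alpha)$ belongs to $\mathcal F_0$ for large $L$. If the image of $T$ has diameter at most one, then $1-\|T(x)-T(y)\|^\alpha$ belongs to $\mathcal F_1$, since its quadratic form is nonnegative on vectors summing to zero.

For $0<\varepsilon\le1$, let $\mathcal N_\varepsilon$ be a smallest set of $[0,1]$-valued arrays with the following property: every $\Theta$ arising from some $f\in\mathcal F_q$ and some positions has $\mathcal L(T,\Theta)\le\varepsilon^2$ for some $T\in\mathcal N_\varepsilon$. Our estimator is
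$$
\hat\Theta_\varepsilon\in\operatorname*{argmin}_{T\in\mathcal N_\varepsilon}\sum_{i<j}(A_{ij}-\rho T_{ij})^2 . \tag{2}
$$

## 3 Optimal rates of convergence for graphon estimation

### 3.1 Upper bounds

Let $K_0=N^{1/(2s+2)}$ and note that $1\le K_0\le n$. For $1\le r\le K_0$ define
$$
\psi(r)=\min\Big\{\Big(\frac{r}{N^{s+1}}\Big)^{\frac{2s}{2s^2+4s+1}},\ \Big(\frac{rn}{N^{s+1}}\Big)^{\frac1{s+2}}\Big\}. \tag{3}
$$
Equivalently, $\psi(r)$ is the value of $\varepsilon^2$ that solves
$$
N\varepsilon^2=H_r(\varepsilon),\qquad H_r(\varepsilon)=\Big(\frac{r\,K(\varepsilon)}{\varepsilon^2}\Big)^{\frac1{s+1}},\qquad K(\varepsilon)=\min\{n,\varepsilon^{-1/s}\}. \tag{4}
$$
Indeed, $H_r$ is the minimum of two decreasing functions, and (3) lists the two corresponding solutions. The function $\psi$ is increasing and $\psi(r)/r$ is decreasing. Substitution in (4) gives
$$
\psi(K_0)=K_0^{-2s}=N^{-s/(s+1)} . \tag{5}
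$$

**Theorem 1.** *Let $n\ge2$, $\rho\in[1/n,1]$ and $r=q+1\le K_0$. With $\varepsilon^2=\max\{\psi(r),1/m\}$, the estimator (2) satisfies*
$$
\sup_{f\in\mathcal F_q}\ \sup_{\xi_1,\dots,\xi_n}\mathbb E\,\mathcal L(\hat\Theta_\varepsilon,\Theta)\le C\Big(\psi(r)+\frac{\log(em)}m\Big).
$$
*The constant does not depend on $q$.*

The proof is in Section 6.1. Since the positions are arbitrary, the bound also holds for random positions with any distribution.

**Remark 1** (The terms in the rate). The term $\log(em)/m$ is the cost of not observing the positions. The first expression in (3) applies when the finest relevant resolution has fewer than $n$ cells. The second applies when this resolution has reached single vertices. The second regime has no counterpart in the classical rate. For dense graphs and $q=0$ it keeps the exponent above $1/2$, however small $s$ is.

**Remark 2** (Block decomposition and idea of the proof). Informally, decompose the matrix $(f(\xi_i,\xi_j)/n)$ into resolution levels. Smoothness allows us to discard levels of dimension above $K=K(\varepsilon)$. The block coupling levels of dimensions $k\le K$ has nuclear norm at most of order $\sqrt r\,(kK)^{-s/2}$. A generic $k\times K$ matrix of Frobenius norm $\varepsilon$ has nuclear norm of order $\varepsilon\sqrt k$. It therefore fits only up to $k^{s+1}\asymp rK^{-s}\varepsilon^{-2}$, and the block has $kK\asymp H_r(\varepsilon)$ free parameters. Lemma 3 shows that all other blocks together add only a constant factor.

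### 3.2 Lower bounds

Let $\mathcal R_q=\inf_{\hat\Theta}\sup_{f\in\mathcal F_q}\mathbb E\,\mathcal L(\hat\Theta,\Theta)$, where the positions are independent and uniform on $[0,1]^d$. A lower bound for $\mathcal R_q$ is also a lower bound for worst-case positions.

**Theorem 2.** *There is $n_0=n_0(\alpha,d,L)$ such that for $n\ge n_0$, $\rho\in[1/n,1]$ and $q+1\le K_0$,*
$$
\mathcal R_q\ge c\Big(\psi(r_*)+\frac{\log(em)}m\Big),\qquad r_*=\max\Big\{1,\ \min\Big\{\frac{q\log^2(q+1)}{\log^2n},\ \frac{K_0}{(\log n)^{1+1/s}}\Big\}\Big\}.
$$

This is proved in Section 6.2. Together the two theorems give the following.

**Corollary 3.** *Let $n\ge n_0$ and $q+1\le K_0$.*

*i) If $q$ is fixed, or if $n^\kappa\le q\le K_0(\log n)^{-1-1/s}$ for a fixed $\kappa>0$, then*
$$
\mathcal R_q\asymp\psi(q+1)+\frac{\log(em)}m ,
$$
*with constants that also depend on the fixed $q$ or on $\kappa$. For all other $q$ this holds up to a factor $(\log n)^{2+1/s}$.*

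*ii) For $\rho=1$ and fixed $q$, in particular for positive semidefinite graphons,*
$$
\mathcal R_q\asymp\begin{cases}
n^{-\frac{2s+1}{s+2}}, & 0<s\le\frac{\sqrt3-1}2,\\[1mm]
n^{-\frac{4s(s+1)}{2s^2+4s+1}}, & \frac{\sqrt3-1}2\le s<\frac1{\sqrt2},\\[1mm]
n^{-1}\log n, & s\ge\frac1{\sqrt2}.
\end{cases}
$$

*Proof.* Part i) follows by comparing $r_*$ with $q+1$ and using that $\psi(r)/r$ decreases. For ii), insert $N=n^2$ in (3). The first exponent in the display is at least the second exactly when $2s^2+2s\le1$. The second is at least one exactly when $2s^2\ge1$. ∎

**Remark 3** (Comparison with earlier bounds). For $d=1$, $\rho=1$ and $q=0$ the exponents of $1/n$ are as follows.

| | $\alpha=1/4$ | $\alpha=1/2$ | $\alpha=3/4$ |
|---|---|---|---|
| Gao, Lu and Zhou (2015) | $2/5$ | $2/3$ | $6/7$ |
| Singular value thresholding | $3/5$ | $3/4$ | $5/7$ |
| Minimax rate on $\mathcal F_0$ | $2/3$ | $6/7$ | $1$, with a logarithm |

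By (5), the classical term $N^{-s/(s+1)}$ is recovered at $q+1=K_0$. If $q\le K_0^{1-\eta}$ for some $\eta>0$, then $\psi(q+1)$ is smaller by a power of $N$. Thus that term is caused by kernels with polynomially many negative eigenvalues.

## 4 Extensions to polynomial-time estimators and related models

### 4.1 Polynomial-time estimators

The estimator (2) requires an exhaustive search. Let $\hat\Theta^{\rm sv}$ be the thresholding estimator of Chatterjee (2015) and Xu (2018). It keeps the singular values of $A$ above $C_1\sqrt m$, for a suitable absolute constant $C_1$, divides by $\rho$ and clips the entries to $[0,1]$.

**Theorem 4.** *Fix $q\ge0$.*

*i) If $m\ge\log n$, then for all $f\in\mathcal F_q$ and all positions,*
$$
\mathbb E\,\mathcal L(\hat\Theta^{\rm sv},\Theta)\le C(q+1)\,m^{-\frac{2s+1}{2s+2}} .
$$

*ii) For uniform positions, any $\rho\in[1/n,1]$ and any $D\ge1$, there is $f\in\mathcal F_0$ such that every estimator whose entries are polynomials of degree at most $D$ in $A$ satisfies*
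$$
\mathbb E\,\mathcal L(\hat\Theta,\Theta)\ge c\,(D+1)^{-4}\,m^{-\frac{2s+1}{2s+2}} .
$$

This theorem is largely a combination of known tools. Part i) joins Xu's oracle inequality with the eigenvalue decay. The exponent in ii), for $d=1$, and the argument are due to Luo and Gao (2024). We adapt their proof to uniform positions and check that the kernel is semidefinite.

The comparison with Theorem 1 is new. Since $n\ge m$, we have $\psi(1)\le m^{-(2s+1)/(s+2)}$. If $m$ grows like a power of $n$, estimators of polylogarithmic degree therefore miss the minimax rate on $\mathcal F_0$ by a power of $n$, for every $s>0$.

### 4.2 Observed positions and link functions

If the positions are observed, the minimax rate on $\mathcal F_0$ is $\psi(1)$. For the upper bound, the rounded positions in the proof of Lemma 3 are then known. The term $n\log(e/\varepsilon)$ disappears and we take $\varepsilon^2=\psi(1)$. For the lower bound, the second part of Section 6.2 conditions on the positions and has no exceptional set when $r=1$. So positivity also improves the regression rate $N^{-2\alpha/(2\alpha+2d)}$.

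Theorem 1 remains valid for $\Theta_{ij}=g(f(\xi_i,\xi_j))$ with a known Lipschitz link $g:[0,1]\to[0,1]$. One applies $g$ entrywise to the elements of $\mathcal N_\varepsilon$, and the constant then also depends on $g$.

## 5 Conclusions and discussion

The number of negative eigenvalues, together with smoothness and sparsity, determines how well a graphon can be estimated. For semidefinite kernels we have the rate up to constants.

Three points remain open. A logarithmic gap is left when $q$ grows more slowly than every power of $n$, or comes within a power of $\log n$ of $K_0$. The estimator (2) uses $\alpha$, $d$, $L$ and $q$, and we have not studied adaptation. Finally, Theorem 4 ii) concerns polynomial estimators only and does not prove hardness for all efficient algorithms.

## 6 Proofs

### 6.1 Proof of Theorem 1

Fix positions $\xi_1,\dots,\xi_n$, let $f\in\mathcal F_q$ and $r=q+1$, and put $M=(f(\xi_i,\xi_j)/n)_{i,j\le n}$, including the diagonal.

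For $j\ge0$ partition $[0,1]^d$ into $k_j=2^{jd}$ dyadic cubes, so that the partitions are nested. Let $P_j$ be the orthogonal projection of $\mathbb R^n$ onto the vectors $(g(\xi_i))_{i\le n}$, where $g$ is a polynomial of degree at most $\ell$ on each cube. Set $P_{-1}=0$. The ranges increase with $j$, and $\operatorname{rank}P_j\le C_0k_j$ with $C_0=\binom{\ell+d}d$. The projections depend on the positions but not on $f$.

The first lemma is a matrix version of the trace estimates for semidefinite kernels in Reade (1983) and Kühn (1987), extended to allow negative eigenvalues.

**Lemma 1** (Trace bound). *For $j\ge-1$,*
$$
\|(I-P_j)M\|_F\le C2^{-j\alpha},\qquad \operatorname{tr}\big((I-P_j)|M|\big)\le C\sqrt r\,2^{-j\alpha}.
$$

*Proof.* For $j\ge0$, Taylor expansion in the first variable approximates each column of $M$ by a vector in the range of $P_j$, with entrywise error at most $C2^{-j\alpha}/n$. This gives the first bound. For $j=-1$ it follows from $\|M\|_F\le1$.

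Next we show
$$
\operatorname{tr}\big((I-P_j)M\big)\le C2^{-j\alpha}. \tag{6}
$$
For $j=-1$ use $\operatorname{tr}M\le1$. For $j\ge0$, group the indices by cubes. Then $P_j$ is block diagonal, so only the diagonal blocks of $M$ enter the trace.

Consider a cube $B$ containing $n_B$ positions, with blocks $P_B$ and $M_B$. Expand $f$ on $B\times B$ to total degree $\ell$. This gives $M_B=T_B+R_B$, where the columns of $T_B$ lie in the range of $P_B$ and the entries of $R_B$ are bounded by $C2^{-j\alpha}/n$. As $P_B$ has rank at most $C_0$,
$$
\operatorname{tr}\big((I-P_B)M_B\big)=\operatorname{tr}\big((I-P_B)R_B\big)\le|\operatorname{tr}R_B|+C_0\|R_B\|_{\rm op}\le C2^{-j\alpha}\,\frac{n_B}n .
$$
Summing over the cubes proves (6).

Finally, let $\Pi$ be the projection onto the eigenvectors of $M$ with negative eigenvalues. Then $|M|=M-2M\Pi$ and $\|\Pi\|_F\le\sqrt q$. Hence
$$
\operatorname{tr}\big((I-P_j)|M|\big)\le\operatorname{tr}\big((I-P_j)M\big)+2\sqrt q\,\|(I-P_j)M\|_F ,
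$$
and the second bound follows. ∎

The next estimate is standard; see Hinrichs, Prochno and Vybíral (2017) for the entropy of Schatten classes.

**Lemma 2** (Covering a nuclear norm ball). *Let $a\le b$. The set $\{X\in\mathbb R^{a\times b}:\|X\|_*\le T\}$ can be covered by Frobenius balls of radius $\delta$ such that the logarithm of their number is at most $Cab\log(1+u^2)$, where $u^2=T^2/(a\delta^2)$.*

*Proof.* Let $G$ be a standard Gaussian $a\times b$ matrix. Sudakov's inequality bounds the logarithm of the covering number by $C\delta^{-2}(\mathbb E\sup_X\langle G,X\rangle)^2$. Moreover, $\mathbb E\sup_X\langle G,X\rangle=T\,\mathbb E\|G\|_{\rm op}\le2T\sqrt b$. Both facts are in Vershynin (2018, Chapter 7). The resulting bound is $Cabu^2$, which suffices if $u\le1$.

If $u>1$, apply this bound with radius $u\delta$, at cost $Cab$. By comparison of volumes, each ball so obtained is covered by $(1+2u)^{ab}$ balls of radius $\delta$. ∎

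**Lemma 3** (Entropy bound). *For $0<\varepsilon\le1$,*
$$
\log|\mathcal N_\varepsilon|\le C\big(n\log(e/\varepsilon)+H_r(\varepsilon)\big).
$$

*Proof.* It suffices to cover the set of all matrices $M$ by Frobenius balls of radius $C\varepsilon$. Indeed, we may multiply the centres by $n$, clip their entries to $[0,1]$ and use $\binom n2\ge n^2/4$. Rescaling $\varepsilon$ by a constant changes the claimed bound only by a constant factor.

*Step 1: the positions.* Every $f\in\mathcal F_q$ is Hölder continuous of order $\min(\alpha,1)$ with constant $C$. Rounding the positions to a grid of mesh $\varepsilon^{1/\min(\alpha,1)}$ therefore changes $M$ by at most $C\varepsilon$ in Frobenius norm. The logarithm of the number of rounded configurations is at most $Cn\log(e/\varepsilon)$. From now on we fix one of them.

*Step 2: the blocks.* Let $K=K(\varepsilon)$ and choose $J\ge0$ with $k_J\le K<k_{J+1}$. Put $Q_j=P_j-P_{j-1}$ for $0\le j\le J$. Put $Q_{J+1}=I-P_J$ if $K=n$, and $Q_{J+1}=0$ otherwise. These projections are mutually orthogonal, and $\operatorname{rank}Q_j\le C_0k_j$ for all $j\le J+1$.

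Their sum $Q$ equals $I$ if $K=n$. Otherwise $Q=P_J$ and $K^{-s}=\varepsilon$. In both cases Lemma 1 gives
$$
\|M-QMQ\|_F\le2\|(I-Q)M\|_F\le C\varepsilon .
$$
By symmetry it remains to cover the blocks $Q_jMQ_l$ with $0\le j\le l\le J+1$.

Write $M=|M|^{1/2}S|M|^{1/2}$ with $\|S\|_{\rm op}\le1$. Since $Q_j\preceq I-P_{j-1}$, Lemma 1 yields
$$
\|Q_jMQ_l\|_*\le\big\|Q_j|M|^{1/2}\big\|_F\,\big\|Q_l|M|^{1/2}\big\|_F\le C\sqrt r\,(k_jk_l)^{-s/2}. \tag{7}
$$
In orthonormal bases, and after padding with zeros, this block is a $C_0k_j\times C_0k_l$ matrix.

*Step 3: allocating the error.* Define
$$
\varepsilon_l=\varepsilon\Big(\frac{k_l}K\Big)^{1/4},\qquad x_l=\Big(\frac r{k_l^s\,\varepsilon_l^2}\Big)^{\frac1{s+1}},\qquad t_{jl}=\frac{k_j}{x_l},\qquad \delta_{jl}=\varepsilon_l\min\{t_{jl},t_{jl}^{-1}\}^{s/4}.
$$
Cover the block $(j,l)$ with radius $\delta_{jl}$. For fixed $l$, the $t_{jl}$ form a geometric progression with ratio $2^d$. Also $k_l\le2^dK$. Hence
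$$
\sum_{j\le l}\delta_{jl}^2\le C\sum_l\varepsilon_l^2\le C\varepsilon^2 ,
$$
where the first sum runs over both indices.

Write $t=t_{jl}$. By (7), the quantity $u^2$ in Lemma 2 is at most $Ct^{-(s+1)}\max\{t,t^{-1}\}^{s/2}$. The logarithm of the covering number of the block is therefore at most
$$
Ck_lx_l\,t\,\log\Big(1+Ct^{-(s+1)}\max\{t,t^{-1}\}^{s/2}\Big)\le Ck_lx_l\min\{t^{1/2},t^{-s/2}\}.
$$
Here we used $\log(1+y)\le y$ for $t\ge1$, and $t\log(e/t)\le Ct^{1/2}$ for $t<1$. The sum over $j$ is at most
$$
Ck_lx_l=C\Big(\frac{r\sqrt{k_lK}}{\varepsilon^2}\Big)^{\frac1{s+1}} .
$$
These terms grow geometrically in $l$, so their sum is at most $CH_r(\varepsilon)$. ∎

*Proof of Theorem 1.* We use the usual argument for least squares on a finite set. Norms and inner products of arrays are taken over $i<j$. Let $W=A-\rho\Theta$, write $\hat\Theta=\hat\Theta_\varepsilon$, and let $T_0\in\mathcal N_\varepsilon$ be closest to $\Theta$. By (2),
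$$
\|\hat\Theta-\Theta\|^2\le\|T_0-\Theta\|^2+\frac2\rho\langle W,\hat\Theta-T_0\rangle . \tag{8}
$$
For $|u|\le1$ we have $\mathbb Ee^{uW_{ij}}\le\exp(\rho(e^u-1-u))\le e^{\rho u^2}$. Independence and Jensen's inequality give
$$
\mathbb E\max_{T\in\mathcal N_\varepsilon}\Big(\frac18\langle W,T-T_0\rangle-\frac\rho{64}\|T-T_0\|^2\Big)\le\log|\mathcal N_\varepsilon| .
$$
Insert this in (8) and use $\|\hat\Theta-T_0\|^2\le2\|\hat\Theta-\Theta\|^2+2\|T_0-\Theta\|^2$. We obtain
$$
\mathbb E\|\hat\Theta-\Theta\|^2\le3\|T_0-\Theta\|^2+\frac{32}\rho\log|\mathcal N_\varepsilon| .
$$
By Lemma 3, it follows that
$$
\mathbb E\,\mathcal L(\hat\Theta,\Theta)\le C\Big(\varepsilon^2+\frac{\log(e/\varepsilon)}m+\frac{H_r(\varepsilon)}N\Big).
$$
The chosen $\varepsilon$ is at most one by (5). Since $\varepsilon^2\ge\psi(r)$, equation (4) gives $H_r(\varepsilon)\le N\psi(r)$. Since $\varepsilon^2\ge1/m$, we have $\log(e/\varepsilon)\le\log(em)$. ∎

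### 6.2 Proof of Theorem 2

Let $f_0=\min(L,1)/2$. Throughout, $\theta>0$ is a sufficiently small constant depending only on $\alpha,d,L$. We may restrict attention to $[0,1]$-valued estimators.

Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ with compact support in $(0,1)^d$ that equals one on $[1/4,3/4]^d$. For a cube $B$, let $\varphi_B$ be the copy of $\varphi$ rescaled to $B$. We call the image of $[1/4,3/4]^d$ the *core* of $B$. For a family of cubes with disjoint interiors and sides at least $h$, where $h\le1$,
$$
\Big\|\sum_{B,B'}c_{BB'}\varphi_B(x)\varphi_{B'}(y)\Big\|_\alpha\le Ch^{-\alpha}\max|c_{BB'}| . \tag{9}
$$
Indeed, the supports are disjoint, so derivatives of order $j\le\ell+1$ are bounded by $Ch^{-j}\max|c_{BB'}|$. One then interpolates between the orders $\ell$ and $\ell+1$.

**Lemma 4** (Estimating one sign). *Let $\sigma$ be uniform on $\{-1,1\}$. Given $\sigma$, let the $A_{ij}$ be independent Bernoulli variables with means $\rho\Theta^\sigma_{ij}$, where $\Theta^\pm_{ij}\in[f_0/2,3/4]$. Then every estimator satisfies*
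$$
\mathbb E(\hat\sigma-\sigma)^2\ge1-C\sqrt V,\qquad V=\rho\sum_{i<j}(\Theta^+_{ij}-\Theta^-_{ij})^2 .
$$

*Proof.* As $(\hat\sigma-1)^2+(\hat\sigma+1)^2\ge2$, the left side is at least one minus the total variation distance of the two laws. The Kullback–Leibler divergence of Bernoulli laws with means $u,v$ is at most $(u-v)^2/(v(1-v))$. The total divergence is thus at most $CV$, and Pinsker's inequality applies. ∎

**First part: the term $\log(em)/m$.** Let $t=\lceil\log_2(2m)/(4\alpha)\rceil$ and $b=td$, so that $b\asymp\log(em)$. Partition $[0,1]^d$ into $2^b$ cubes of side $2^{-t}$ and label them bijectively by vectors $v_B\in\{-1,1\}^b$. With $\delta=\theta m^{-1/2}$, let
$$
f(x,y)=f_0+\delta\sum_{B,B'}\langle v_B,v_{B'}\rangle\varphi_B(x)\varphi_{B'}(y).
$$
This kernel is positive semidefinite. By (9), $\|f-f_0\|_\alpha\le C\delta b2^{t\alpha}\le C\theta$. Hence $f\in\mathcal F_0$, with values in $[f_0/2,3/4]$.

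Let $v_i$ be the label of the cube $B$ containing $\xi_i$, and let $\chi_i=\varphi_B(\xi_i)$. Then $v_i$ is uniform on $\{-1,1\}^b$ and independent of $\chi_i$, and
$$
\Theta_{ij}=f_0+\delta\chi_i\chi_j\langle v_i,v_j\rangle .
$$
Put $\mu=\mathbb E\chi_i^2=\int\varphi^2>0$.

Fix $i$. Let $\Sigma_i$ be the conditional covariance matrix of $v_i$ given $A$, $\chi_i$ and $(\xi_j)_{j\ne i}$. Let $S_i=\sum_{j\ne i}\chi_j^2v_jv_j^\top$. Every estimator satisfies
$$
\sum_{j\ne i}\mathbb E(\hat\Theta_{ij}-\Theta_{ij})^2\ge\delta^2\,\mathbb E\big[\chi_i^2\operatorname{tr}(\Sigma_iS_i)\big]\ge\delta^2\,\mathbb E\big[\chi_i^2\lambda_{\min}(S_i)\operatorname{tr}\Sigma_i\big].
$$
Flipping one coordinate of $v_i$ changes $n-1$ entries of $\Theta$, each by at most $2\delta$. So $V\le4\theta^2$ in Lemma 4. Applying the lemma to each coordinate, conditionally on the others, gives
$$
\mathbb E\big[\operatorname{tr}\Sigma_i\mid\chi_i,(\xi_j)_{j\ne i}\big]\ge b/2 .
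$$
Furthermore, $\mathbb ES_i=(n-1)\mu I$ and $\mathbb E\|S_i-\mathbb ES_i\|_F^2\le(n-1)b^2$. Since $b\le C\log n$, we get $\mathbb E\lambda_{\min}(S_i)\ge(n-1)\mu/2$ for $n\ge n_0$. Averaging over $i$ yields
$$
\mathcal R_q\ge\frac{\mu^2\delta^2b}4\ge c\,\frac{\log(em)}m . \tag{10}
$$

**Second part: the term $\psi$.** Call $r$ *admissible* if $r=1$, or if there is a prime $p$ with $2p^2\le q$ and
$$
1<r\le\min\Big\{\Big(\frac{p\log p}{\log n}\Big)^2,\ \frac{K_0}{(6\log n)^{1+1/s}}\Big\}. \tag{11}
$$
By Bertrand's postulate, $\max\{1,cr_*\}$ is admissible for small $c$. As $\psi(r)/r$ decreases, it suffices to prove $\mathcal R_q\ge c\psi$, where $\psi=\psi(r)$ and $r$ is admissible.

*Step 1: the two resolutions.* Let $K_*=K(\sqrt\psi)$ and $k_*=N\psi/K_*$. By (4) and (5),
$$
\psi=r\,k_*^{-s-1}K_*^{-s},\qquad \psi\le K_*^{-2s},\qquad K_*\ge K_0\ge r .
$$
The first two relations give
$$
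k_*\ge(rK_*^s)^{1/(s+1)}=r\,(K_*/r)^{s/(s+1)}\ge1 . \tag{12}
$$
We also have $k_*\le K_*$. If $K_*=n$, this holds because $k_*=m\psi\le n$. Otherwise the first inequality in (12) is an equality, and we use $r\le K_*$.

Set $k=\lceil k_*\rceil$ and $K=\lceil K_*\rceil$, so that $k\le K\le n$. If $r>1$, then (11) and (12) give $k\ge6r\log n$. Define
$$
\beta_1=\theta\sqrt r\,k^{-s},\qquad \beta_2=\theta\sqrt r\,K^{-s},\qquad \tau=(\beta_1\beta_2/k)^{1/2}.
$$
Then $2^{-2s-1}\theta^2\psi\le\tau^2\le\theta^2\psi$. Consequently
$$
\tau\le2^s\theta K^{-s},\qquad N\tau^2\le\theta^2kK . \tag{13}
$$

*Step 2: the hypotheses.* Choose $k$ *coarse* cubes of side $1/(2\lceil k^{1/d}\rceil)$ in $[0,1/2]^d$ and $K$ *fine* cubes of side $1/(2\lceil K^{1/d}\rceil)$ in $[1/2,1]^d$, all with disjoint interiors. Denote their bumps by $g_1,\dots,g_k$ and $h_1,\dots,h_K$. For $\omega=(\omega_1,\dots,\omega_K)$ with $\omega_b\in\{-1,1\}^k$, and the standard basis $e_a$ of $\mathbb R^k$, put
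$$
\Phi_\omega(x)=\sqrt{\beta_1}\sum_{a=1}^kg_a(x)e_a+\sqrt{\beta_2/k}\sum_{b=1}^Kh_b(x)\,\omega_b .
$$

If $r=1$, set $\Psi=0$. If $r>1$, we use the vectors of DeVore (2007). Let $t=\lceil\log n/\log p\rceil$. To each polynomial of degree less than $t$ over $\mathbb F_p$, assign $p^{-1/2}$ times the indicator of its graph in $\mathbb F_p^2$. There are $p^t\ge n$ such polynomials, and two of them agree in at most $t-1$ points. By (11) we obtain unit vectors $u_1,\dots,u_n\in\mathbb R^{p^2}$ with
$$
|\langle u_a,u_b\rangle|\le(t-1)/p\le r^{-1/2}\qquad(a\ne b).
$$
In this case set
$$
\Psi(x)=\Big(\sqrt{\beta_1}\sum_{a=1}^kg_a(x)u_a,\ \sqrt{\beta_2}\sum_{b=1}^Kh_b(x)u_b\Big)\in\mathbb R^{2p^2}.
$$

The hypotheses are
$$
f_\omega(x,y)=f_0+\langle\Phi_\omega(x),\Phi_\omega(y)\rangle-\langle\Psi(x),\Psi(y)\rangle .
$$
They have at most $q$ negative eigenvalues, and none if $r=1$.

*Step 3: smoothness.* Let
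$$
\Omega=\{\omega:\ |\langle\omega_b,\omega_{b'}\rangle|\le k/\sqrt r\ \text{ for all }b\ne b'\}.
$$
If $r=1$, every $\omega$ lies in $\Omega$. If $r>1$ and $\omega$ is uniform, Hoeffding's inequality gives $\mathbb P(\omega\notin\Omega)\le K^2e^{-k/(2r)}\le1/n$.

For $\omega\in\Omega$, the coefficients of the products of bumps in $f_\omega-f_0$ are bounded as follows.

- The coefficient of $g_a(x)g_{a'}(y)$ is at most $\theta k^{-s}$ in absolute value.
- The coefficient of $g_a(x)h_b(y)$, and of its transpose, is $\tau\omega_{ba}$. By (13) it is at most $2^s\theta K^{-s}$ in absolute value.
- The coefficient of $h_b(x)h_{b'}(y)$ is at most $2\theta K^{-s}$ in absolute value.

For $r>1$, the first and third bounds use that the diagonal coefficients of the two inner products cancel. Apply (9) to the first group with the coarse side length, and to the other groups with the fine one. This gives $\|f_\omega-f_0\|_\alpha\le C\theta$. Thus, for $\omega\in\Omega$, the kernel $f_\omega$ belongs to $\mathcal F_q$ and has values in $[f_0/2,3/4]$.

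For arbitrary $\omega$, let $\bar f_\omega$ be $f_\omega$ clipped to $[f_0/2,3/4]$. Clipping changes nothing if $\omega\in\Omega$. For every $\omega$ it leaves the values on products of a coarse and a fine cube unchanged. Let $\mathcal B$ be the Bayes risk for the kernels $\bar f_\omega$ with $\omega$ uniform. The loss is at most one, so
$$
\mathcal R_q\ge\mathcal B-\mathbb P(\omega\notin\Omega)\ge\mathcal B-1/n . \tag{14}
$$

*Step 4: the Bayes risk.* Fix $i<j$. With probability at least $8^{-2d}$, the position $\xi_i$ lies in the core of some coarse cube $a$ and $\xi_j$ lies in the core of some fine cube $b$. On this event,
$$
\Theta_{ij}=f_0+\tau\omega_{ba}.
$$
Condition on all positions and on all signs except $\omega_{ba}$. Let $\nu_a$ and $\nu_b$ be the numbers of positions in the two cubes.

Flipping $\omega_{ba}$ changes at most $\nu_a\nu_b$ entries by at most $2\tau$, and at most $n\nu_b$ entries by at most $2\beta_2/k$. No other entry changes, and clipping does not increase differences. Since $\beta_2\le\beta_1$, we have $(\beta_2/k)^2\le\tau^2/k$. The quantity in Lemma 4 therefore satisfies
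$$
V\le4\rho\tau^2\big(\nu_a\nu_b+n\nu_b/k\big).
$$
The two cubes have volumes at most $1/k$ and $1/K$, and $k\le K\le n$. Given $\xi_i$ and $\xi_j$, it follows that
$$
\mathbb E\nu_a\nu_b\le\Big(1+\frac nk\Big)\Big(1+\frac nK\Big)\le\frac{4n^2}{kK},\qquad \mathbb E\nu_b\le\frac{2n}K .
$$
By (13), $\mathbb E[V\mid\xi_i,\xi_j]\le24\theta^2$. Lemma 4 and Jensen's inequality now give, on the event above,
$$
\mathbb E\big[(\hat\Theta_{ij}-\Theta_{ij})^2\mid\xi_i,\xi_j\big]\ge\tau^2/2 .
$$
This holds even if the estimator uses the positions. Hence $\mathcal B\ge c\tau^2\ge c\psi$.

Finally, (10) implies $1/n\le C\mathcal R_q$. Together with (14) this gives $\mathcal R_q\ge c\psi$. Combining this with (10) proves the theorem. ∎

## Appendix: Proof of Theorem 4

*Part i).* Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $M$. By Ky Fan's principle and Lemma 1,
$$
\sum_{i>C_0k_j}\sigma_i\le\operatorname{tr}\big((I-P_j)|M|\big)\le C\sqrt r\,k_j^{-s},\qquad \sum_i\sigma_i\le C\sqrt r .
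$$
Monotonicity gives $\sigma_i\le C\sqrt r\,i^{-s-1}$.

Let $M^\circ$ be $M$ with its diagonal set to zero. Theorem 1 of Xu (2018) states that, for $m\ge\log n$ and a suitable absolute constant $C_1$,
$$
\mathbb E\,\mathcal L(\hat\Theta^{\rm sv},\Theta)\le C\min_{0\le k\le n}\Big(\frac km+\sum_{i>k}\sigma_i(M^\circ)^2\Big)+\frac Cn .
$$
Since $\|M-M^\circ\|_F^2\le1/n$, the sum is at most $Crk^{-2s-1}+2/n$ for $k\ge1$. Take $k=\lceil m^{1/(2s+2)}\rceil$. ∎

*Part ii).* We use the following result of Schramm and Wein (2022), in the form of Proposition 1 in Luo and Gao (2024). Let $X$ be a random vector with entries in $[\tau_0,\tau_1]\subset(0,1)$. Given $X$, let the $A_e$ be independent Bernoulli variables with means $X_e$, and let $Z$ be a function of $X$. Then every polynomial $g$ of degree at most $D$ satisfies
$$
\mathbb E(g(A)-Z)^2\ge\mathbb EZ^2-\sum_{|H|\le D}\frac{\kappa_H^2}{(\tau_0(1-\tau_1))^{|H|}} . \tag{15}
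$$
The sum runs over sets $H$ of indices, and $\kappa_H$ is the joint cumulant of $Z$ and $(X_e)_{e\in H}$.

Partition $[0,1]^d$ into $k=\lceil(2m)^{1/(d(2s+2))}\rceil^d$ congruent cubes. Then $k\ge2$ and $m\le k^{2s+2}\le Cm$. With $\delta=\theta k^{-s}(D+1)^{-2}$, put
$$
f(x,y)=f_0+\delta\sum_B\varphi_B(x)\varphi_B(y).
$$
By (9), $f\in\mathcal F_0$, with values in $[f_0,3/4]$. Let $z_i$ be the cube containing $\xi_i$, let $\chi_i=\varphi_{z_i}(\xi_i)$, and let $I_{ij}=\mathbf 1\{z_i=z_j\}$. Then $\Theta_{ij}=f_0+\delta\chi_i\chi_jI_{ij}$.

Condition on all $\chi_i$, with $\chi_1\chi_2>0$. The $z_i$ remain independent and uniform. We apply (15) with $X=\rho\Theta$, $Z=I_{12}$, $\tau_0=\rho f_0$ and $\tau_1=3/4$. Note that $\mathbb EZ^2=\kappa_\emptyset=1/k$.

For a graph $H$ with $w\ge1$ edges, let $H^+$ be the multigraph obtained by adding the edge $\{1,2\}$. Let $v$ be its number of non-isolated vertices. If these vertices do not form one connected component, the variables split into independent groups and $\kappa_H=0$. Otherwise $v\le w+2$.

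For a set $F$ of edges, $\mathbb E\prod_{e\in F}I_e=k^{-\operatorname{rk}F}$, where $\operatorname{rk}F$ is the size of a spanning forest. This rank is subadditive. Every product of moments in the moment–cumulant formula for $(I_e)_{e\in H^+}$ is therefore at most $k^{-(v-1)}$. The absolute values of the coefficients in that formula sum to the number of cyclically ordered partitions of $w+1$ elements, which is at most $(w+1)^w$. Hence
$$
|\kappa_H|\le(\rho\delta)^w(w+1)^wk^{-(v-1)} .
$$
There are at most $n^{v-2}(w+1)^{2w}$ such graphs with given $w$ and $v$. Moreover,
$$
(D+1)^4\rho\delta^2\max\{1,n/k^2\}\le\theta^2 .
$$
For small $\theta$, the sum in (15) is thus at most
$$
\frac1{k^2}\Big(1+\sum_{w\ge1}(w+1)\big(4\theta^2/f_0\big)^w\Big)\le\frac3{2k^2} .
$$
The right side of (15) is then at least $1/(4k)$. Applying this to $g=(\hat\Theta_{12}-f_0)/(\delta\chi_1\chi_2)$ and averaging over the $\chi_i$ gives
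$$
\mathbb E(\hat\Theta_{12}-\Theta_{12})^2\ge\frac{\mu^2\delta^2}{4k}\ge c\,(D+1)^{-4}m^{-\frac{2s+1}{2s+2}} .
$$
The same bound holds for every pair of vertices. ∎
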